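\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\cS{{\mathcal S}}
\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\fm{{\mathfrak m}}
\newcommand\ve{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Multifractal Analysis of Multiple Ergodic Averages via Sequential Transfer Operators}
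\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hausdorff dimension of all level sets of the averages
$\frac1n\sum_{k<n}F(\sigma^kx,\sigma^{qk}x,\dots,\sigma^{q^{\ell-1}k}x)$ on a full shift, for every continuous vector valued $F$. When $F$ is H\"older, we prove that the spectrum is real analytic. This settles the problem of Fan, Liao and Ma for averages with two terms. The main tool is the contraction of real and complex cones by sequences of transfer operators, the sequence being prescribed by the orbit itself. We also treat nonlinear expanding maps of the interval.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study the size of the set of points at which a multiple ergodic average has a prescribed limit. For the Birkhoff averages of a continuous function on a full shift, the dimension of such a set is given by the Legendre transform of the pressure, see \cite{FFW}. Fan, Liao and Ma \cite{FLM} asked what happens for Furstenberg's averages
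\begin{equation}\label{eq:furst}
\frac1n\sum_{k<n}f_1(\sigma^kx)f_2(\sigma^{2k}x)\cdots f_\ell(\sigma^{\ell k}x).
\end{equation}
Their level sets are in general not shift invariant, and the usual thermodynamic formalism does not apply.

Products of Rademacher functions were treated in \cite{FLM}, and some special level sets in \cite{Ki}. Kenyon, Peres and Solomyak \cite{KPS} discovered the nonlinear equations that govern sets such as $\{x:x_kx_{2k}=0\ \forall k\}$. Peres and Solomyak \cite{PS} then found the spectrum of $\frac1n\sum x_kx_{2k}$. The closest result to ours is due to Fan, Schmeling and Wu \cite{FSW}, who obtained the spectrum of $\frac1n\sum\varphi(x_k,x_{qk},\dots,x_{q^{\ell-1}k})$ for any function $\varphi$ of $\ell$ symbols. Piecewise linear maps were considered in \cite{LR,FLW}, and a nonlinear equation with H\"older weights on a single shift, different from the one below, in \cite{Po}.

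The spectra in \cite{PS,FSW,LR,FLW} concern functions that see only the first symbol of each argument. The sum then splits over the chains $\{i,qi,q^2i,\dots\}$, which do not interact. If the function sees two symbols, the site $k$ interacts with both $k+1$ and $qk$, and all chains are coupled. To our knowledge, the spectrum of \eqref{eq:furst} was unknown even for $\ell=2$ and general functions $f_1,f_2$ of two symbols; see \cite{Fan} for a survey of the problem.

In Section~\ref{sec:setting} we state a solution for all continuous functions and all geometric progressions of times. It includes \eqref{eq:furst} with $\ell=2$. The method comes from the work of Demers and Liverani \cite{DL} on sequential dynamical systems. They use real cones, and the complex cones of Rugh and Dubois \cite{Ru,Du}, to show that an arbitrary composition of transfer operators has a Perron--Frobenius structure that survives complex perturbations. Here the slow arguments of $F$ prescribe such a composition, which acts on the fastest argument. (Hafouta and Kifer \cite{HK} made a related use of random transfer operators for nonconventional local limit theorems.) The sequential eigenvalue is a new potential, and we ask that it reproduce the potential we started from. This gives a nonlinear equation in a space of H\"older functions.

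The main difficulty is that each passage to the sequential eigenvalue may worsen the H\"older exponent. In Section~\ref{sec:equation} we overcome this with an estimate on projective diameters whose constant is exactly one. Complex cones then give analyticity. The dimensions are computed in Section~\ref{sec:spectrum}. All the facts on cones that we need are proved in Section~\ref{sec:cones}, and Section~\ref{sec:maps} contains the application to nonlinear maps.

We stress that \eqref{eq:furst} with $\ell\ge3$ is not covered, since the times $k,2k,3k$ are not in geometric progression. See \cite{PSSS} for a related dimension computation.

\subsection*{Notation}
The main symbols are collected below.
\begin{center}\footnotesize
\begin{tabular}{@{}p{3cm}p{0.68\textwidth}@{}}
$m,\ q,\ \ell,\ N$ & number of symbols, ratio of the times, number of terms, $N=q^{\ell-1}$\\
$Z=Y\times X$ & $\Sigma^\ell$, split into the slow factors and the fastest one\\
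$A_n,\ B_n$ & multiple averages of functions on $Z$ and on $Y$\\
$\cL_u,\ G_u,\ \cP_{u,v}$ & transfer operators along a word, $G_u=\cL_u1$, normalized operators\\
$\Lambda,\ J$ & logarithm of the sequential eigenvalue; lift from $Y$ to $Z$\\
$c_r$ & the seminorms \eqref{eq:cr}\\
$P,\ p,\ p^*$ & the pressure, $p(t)=P(\langle t,F\rangle)$, its Legendre transform\\
$C$ & a constant whose value may change from line to line
\end{tabular}
\end{center}

\section{Setting and Main Results}\label{sec:setting}

We first describe the simplest case of our results.

\subsection{Double Averages on the Circle: A Preview}
Let $m\ge2$ be an integer, let $\varphi:\bT^2\to\bR$ be continuous, and put
\[
E(\alpha)=\Big\{x\in\bT:\ \lim_{n\to\infty}\frac1n\sum_{k<n}\varphi(m^kx,m^{2k}x)=\alpha\Big\}.
\]
\begin{thm}\label{thm:circle}
The set of $\alpha$ for which $E(\alpha)\neq\emptyset$ is a compact interval. There is a convex function $p$ such that, on this interval,
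\[
\dim_HE(\alpha)=\frac1{2\log m}\inf_{t\in\bR}\,(p(t)-t\alpha).
\]
If $\varphi$ is H\"older, then $p$ is real analytic, and the dimension is real analytic in the interior of the interval.
\end{thm}
Expansion in base $m$ preserves Hausdorff dimension, so this is the case $q=\ell=2$ of Theorems~\ref{thm:spectrum} and~\ref{thm:analytic} below. These also identify $p$.

\subsection{General Framework and Dimension Spectra}
Let $\cA$ be an alphabet with $m\ge2$ letters. Let $\Sigma=\cA^{\{0,1,\dots\}}$ carry the shift $\sigma$ and the metric in which cylinders of length $n$ have diameter $m^{-n}$. Fix integers $q,\ell\ge2$, and set $N=q^{\ell-1}$ and
\[
Z=\Sigma^\ell,\quad T=\sigma\times\sigma^q\times\dots\times\sigma^{N};\qquad
Y=\Sigma^{\ell-1},\quad \tau=\sigma\times\dots\times\sigma^{q^{\ell-2}};\qquad X=\Sigma .
\]
We view $(Y,\tau)$ as the full shift over $\cB=\cA\times\cA^q\times\dots\times\cA^{q^{\ell-2}}$, and $(X,\sigma^N)$ as the full shift over $\cC=\cA^N$. Then $Z=Y\times X$ is the full shift over $\cB\times\cC$. For functions $F$ on $Z$ and $f$ on $Y$, and $x\in\Sigma$, put
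\[
A_nF(x)=\frac1n\sum_{k<n}F(T^k(x,\dots,x)),\qquad B_nf(x)=\frac1n\sum_{k<n}f(\tau^k(x,\dots,x)).
\]
Thus $A_nF$ is the multiple average in the abstract.

Let $\pi,\pi':Z\to Y$ delete the last and the first factor $\Sigma$, respectively. Then $\pi T=\tau\pi$ and $\pi'T=\tau^q\pi'$. For a function $\psi$ on $Y$ define
\begin{equation}\label{eq:J}
J\psi=\sum_{i<q}\psi\circ\tau^i\circ\pi',\qquad\text{so that}\qquad A_nJ\psi=qB_{qn}\psi .
\end{equation}

The following notation is used on each of these shifts. We write $z|r$ for the first $r$ letters of $z$, and $z\equiv_rz'$ if $z|r=z'|r$. Square brackets denote cylinders. For $j\ge0$ and $\theta\in(0,1)$ set
\[
\var_jf=\sup_{z\equiv_jz'}|f(z)-f(z')|,\qquad |f|_\theta=\sup_{j\ge0}\theta^{-j}\var_jf .
\]
Let $H_\theta$ be the space of complex functions with $\|f\|_\theta=\|f\|_\infty+|f|_\theta<\infty$. A function is H\"older if it lies in some $H_\theta$. For a word $u$ of length $|u|\geq0$, we denote by $f_u(z)$ the Birkhoff sum of length $|u|$ of $f$ at the point $uz$.

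Let $\Phi$ be a real H\"older function on $Z$. To a word $u$ over $\cB$ we associate an operator on functions on $Z$:
\[
\cL_uf(z)=\sum_{a\in\cC^{|u|}}e^{\Phi_{(u,a)}(z)}f((u,a)z),\qquad G_u=\cL_u1 .
\]
Here $(u,a)$ is the word over $\cB\times\cC$ with components $u$ and $a$. Since $\cL_{uv}=\cL_v\cL_u$, each $y\in Y$ defines a sequential system. The logarithm of its eigenvalue is
\begin{equation}\label{eq:Lambda}
\Lambda\Phi(y)=\lim_{r\to\infty}\log\frac{G_{y_0y_1\dots y_r}(z)}{G_{y_1\dots y_r}(z)} .
\end{equation}
We shall see that the limit exists, does not depend on $z$, and is H\"older in $y$.

\begin{thm}\label{thm:equation}
For each real H\"older function $F$ on $Z$ there are a real H\"older function $\psi$ on $Y$ and a number $P$ such that
\begin{equation}\label{eq:main}
\Lambda(F+J\psi)=q\psi+P .
\end{equation}
The number $P=P(F)$ depends only on $F$. The functional $P$ is convex, satisfies $|P(F)-P(F')|\le\|F-F'\|_\infty$, and is real analytic on the real functions of each $H_\theta(Z)$.
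\end{thm}

In particular $P$ extends to all continuous real functions. For a continuous $F:Z\to\bR^d$ and $\alpha\in\bR^d$ put
\[
E(\alpha)=\{x\in\Sigma:A_nF(x)\to\alpha\},\qquad p(t)=P(\langle t,F\rangle),\qquad p^*(\alpha)=\inf_{t\in\bR^d}(p(t)-\langle t,\alpha\rangle).
\]

\begin{thm}\label{thm:spectrum}
Let $F:Z\to\bR^d$ be continuous. The set $\cD=\{\alpha:E(\alpha)\ne\emptyset\}$ is compact and convex, and equals $\{p^*>-\infty\}$. For every $\alpha\in\cD$,
\[
\dim_HE(\alpha)=\frac{p^*(\alpha)}{N\log m}.
\]
Moreover, $E(\alpha)$ carries a probability measure $\mu$ with $\liminf_n-\frac1n\log\mu[x|n]\ge p^*(\alpha)/N$ almost surely.
\end{thm}

\begin{thm}\label{thm:analytic}
If $F$ is H\"older, then $p$ is real analytic. On the relative interior of $\cD$, the function $\alpha\mapsto\dim_HE(\alpha)$ is real analytic and has negative definite Hessian.
\end{thm}

\begin{rem}
Let $\ell=2$ and $F(y,x)=\varphi(y_0,x_0)$. If positive numbers $t_b$, $b\in\cA$, satisfy $t_b^q=\sum_ae^{\varphi(b,a)}t_a$, then $\psi(y)=\log t_{y_0}$ and $P=(q-1)\log\sum_at_a$ solve \eqref{eq:main}. We thus recover the equations of \cite{KPS,FSW}.
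\end{rem}

\section{Proof of Theorem \ref{thm:equation}}\label{sec:equation}

The proof rests on three propositions, which we state now and prove in Section~\ref{sec:cones}. For words $u,v$ over $\cB$ let
\[
\cP_{u,v}f=\cL_v(G_uf)/G_{uv}.
\]
Each value of $\cP_{u,v}f$ is an average of values of $f$, and $\cP_{u,vv'}=\cP_{uv,v'}\cP_{u,v}$.

\begin{prop}\label{prop:memory}
Let $\Phi$ range over a bounded set of real functions in $H_\theta(Z)$. There are numbers $\gamma\in(\theta,1)$, arbitrarily close to $1$, for each of which there is $C$ such that
\[
|\cP_{u,v}f|_\gamma\le C\gamma^{|v|}|f|_\gamma\qquad\text{for all }\Phi,u,v\text{ and }f\in H_\gamma(Z).
\]
\end{prop}

We call such $\gamma$ \emph{admissible}. The convex hulls of the ranges of $\cP_{\emptyset,y|r}f$ decrease with $r$. Hence these functions converge to a constant
\[
\nu_y(f)=\lim_{r\to\infty}\cL_{y|r}f/G_{y|r}.
\]
The convergence is uniform in $y$, is exponential for $f\in H_\gamma$, and extends by density to all continuous $f$. So $\nu_y$ is a probability measure that depends continuously on $y$.

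It follows that the limit \eqref{eq:Lambda} exists and equals $\log\nu_{\tau y}(G_{y_0})$. It is an exponentially fast limit of functions of $y_0,\dots,y_r$, uniformly on the given set of potentials. Therefore $\Lambda\Phi$ is H\"older, and $\Lambda$ is continuous in the uniform norm on bounded subsets of $H_\theta$.

For a real function $\Phi$ on $Y$ or on $Z$ define the seminorms
\begin{equation}\label{eq:cr}
c_r(\Phi)=\sup\big\{\Phi_u(z)-\Phi_u(z')-\Phi_{u'}(z)+\Phi_{u'}(z')\big\}.
\end{equation}
The supremum is over all $z\equiv_rz'$ and all words $u,u'$, which may be empty or of different lengths. The $c_r$ decrease with $r$. Taking $u'$ empty shows that $|\Phi_u(z)-\Phi_u(z')|\le c_r(\Phi)$ if $z\equiv_rz'$. Also
\begin{equation}\label{eq:crprop}
\var_{r+1}\Phi\le c_r(\Phi)\le2\sum_{j>r}\var_j\Phi,\qquad c_r(J\psi)\le c_{qr}(\psi).
\end{equation}
The last inequality holds because $\pi'$ turns $r$ letters of $Z$ into $qr$ letters of $Y$. Telescoping \eqref{eq:Lambda} gives
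\begin{equation}\label{eq:tele}
(\Lambda\Phi)_u(y)=\lim_{r\to\infty}\log\frac{G_{u(y|r)}}{G_{y|r}}=\log\nu_y(G_u),
\end{equation}
and hence, for all $u,y,z$,
\begin{equation}\label{eq:partition}
|(\Lambda\Phi)_u(y)-\log G_u(z)|\le c_0(\Phi).
\end{equation}

\begin{prop}\label{prop:real}
For each $D>0$ there are $\eta,\delta\in(0,1)$, $K>0$ and numbers $\ve(r,w)$, with $\lim_{r\to\infty}\ve(r,w)=0$ for each $w$, such that every real H\"older $\Phi$ with $c_0(\Phi)\le D$ satisfies:
\begin{enumerate}[\rm(a)]
\item $c_0(\Lambda\Phi)\le c_0(\Phi)$;
\item $c_r(\Lambda\Phi)\le c_w(\Phi)+\ve(r,w)$ for all $r\ge w\ge1$;
\item if $\sum_{i\ge1}e^{\eta i}c_{iL}(\Phi)\le\delta$ for an integer $L\ge1$, then $c_r(\Lambda\Phi)\le Ke^{-\eta r/L}$ for all $r$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:complex}
Let $\gamma$ be admissible for $\Phi$ and let $\gamma<\gamma'<1$. Then $\Psi\mapsto\Lambda(\Phi+\Psi)$ extends to a holomorphic map from a neighborhood of $0$ in $H_\gamma(Z)$ into $H_{\gamma'}(Y)$.
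\end{prop}

Throughout, $y_*,x_*$ and $z_*$ denote fixed points of $Y,X$ and $Z$.

\subsection{Existence of a Solution}\label{sec:exist}
Let $M=\max\{1,c_0(F)\}$ and $D=2M$, and take the constants of Proposition~\ref{prop:real} for this $D$. Put $\omega_i=M(3/4)^i$ and $r_0=0$. Given $r_i$, choose first $w_i>r_i$ and then $r_{i+1}>w_i$ so that
\[
c_{w_i}(F)\le\omega_i/4,\qquad\ve(r_{i+1},w_i)\le\omega_i/4 .
\]
Let $\omega(r)=\omega_i$ for $r_i\le r<r_{i+1}$. Since $\omega(r)\to0$, $F$ is H\"older and $q>1$, dominated convergence provides an $L$ with
\begin{equation}\label{eq:L}
\sum_{i\ge1}e^{\eta i}\Big(c_{iL}(F)+\min\{\omega(L),Ke^{-q\eta i}\}\Big)\le\delta .
\end{equation}
Let $\osc_i$ denote the oscillation of a function when only its $i$-th factor $\Sigma$ varies, and set $M'=\var_0F+2D$. Let $\cS$ be the set of real functions $\psi$ on $Y$ such that
\[
\psi(y_*)=0,\qquad\osc_i\psi\le iM'\quad(1\le i<\ell),\qquad c_r(\psi)\le\min\{\omega(r),Ke^{-\eta r/L}\}\quad(r\ge0).
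\]
This set is convex and contains $0$. It is closed in the uniform norm and, by \eqref{eq:crprop}, bounded in a H\"older space. So it is compact.

For $\psi\in\cS$ let $\Phi=F+J\psi$ and $\tilde\psi=q^{-1}(\Lambda\Phi-\Lambda\Phi(y_*))$. We claim that $\tilde\psi\in\cS$. We have $c_0(\Phi)\le D$, so (a) gives $c_0(\tilde\psi)\le M=\omega_0$. By (b) and \eqref{eq:crprop},
\[
c_{r_{i+1}}(\tilde\psi)\le\tfrac12\big(c_{w_i}(F)+c_{qw_i}(\psi)+\ve(r_{i+1},w_i)\big)\le\tfrac34\omega_i=\omega_{i+1}.
\]
Thus $c_r(\tilde\psi)\le\omega(r)$ for all $r$. By \eqref{eq:crprop} and \eqref{eq:L}, $\Phi$ satisfies the hypothesis of (c), so $c_r(\tilde\psi)\le Ke^{-\eta r/L}$.

Finally, \eqref{eq:partition} with $u=y_0$ and $z=(\tau y,x_*)$ shows that $\Lambda\Phi(y)$ is within $D$ of $\log\sum_{a\in\cC}e^{\Phi(y,ax_*)}$. The function $J\psi$ does not depend on the first factor, and $\osc_iJ\psi\le q\osc_{i-1}\psi$ for $i\geq2$. Hence
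\[
\osc_i\Lambda\Phi\le\var_0F+q(i-1)M'+2D,
\]
and $\osc_i\tilde\psi\le iM'$. This proves the claim.

The map $\psi\mapsto\tilde\psi$ is continuous on $\cS$. By Schauder's theorem it has a fixed point, which solves \eqref{eq:main}.

\subsection{The Linearized Equation}\label{sec:linear}
Fix a real H\"older $\Phi$ and an admissible $\gamma$, and let $\gamma'=\gamma^{2/3}$. Let $Q:H_\gamma(Z)\to H_{\gamma'}(Y)$ be the derivative of $\Lambda$ at $\Phi$. The operator $J$ is bounded from $H_{\gamma'}(Y)$ to $H_{(\gamma')^q}(Z)$. The latter space embeds compactly in $H_\gamma(Z)$, because $(\gamma')^q<\gamma$. Therefore
\[
R=q^{-1}QJ
\]
is a compact operator on $H_{\gamma'}(Y)$, and $R1=1$.

For a word $u$ over $\cB$, let $\bG_u$ be the probability on $\cC^{|u|}$ given by
\[
\bG_u(a)=e^{\Phi_{(u,a)}(z_*)}/G_u(z_*).
\]
Conditionally on any of the other letters, a window of $w$ consecutive letters of $a$ takes each value with probability at least
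\begin{equation}\label{eq:energy}
|\cC|^{-w}\exp(-w\var_0\Phi-c_0(\Phi)).
\end{equation}

\begin{lem}\label{lem:lift}
For each $\tau$-invariant probability $\rho$ there is a $T$-invariant probability $\hat\rho$ such that $\pi_*\hat\rho=\rho$, $\supp\hat\rho=\supp\rho\times X$, and $\rho(Q\Psi)=\hat\rho(\Psi)$ for all $\Psi\in H_\gamma(Z)$.
\end{lem}
\begin{proof}
Let $\Psi$ be real, and indicate the potential by a superscript. By \eqref{eq:partition},
\begin{equation}\label{eq:gn}
g_n(s):=\frac1n\int\log G^{\Phi+s\Psi}_{y|n}(z_*)\,d\rho(y)\ \longrightarrow\ g(s):=\rho(\Lambda(\Phi+s\Psi)).
\end{equation}
The $g_n$ are convex and $g$ is differentiable at $0$, so $g_n'(0)\to\rho(Q\Psi)$. Now $g_n'(0)=\rho_n(\Psi)$, where $\rho_n$ is the law of $T^k((y|n,a)z_*)$ with $y\sim\rho$, $a\sim\bG_{y|n}$, and $k$ uniform in $[0,n)$. Hence $\rho_n$ converges weakly to a probability $\hat\rho$, which is $T$-invariant and projects to $\rho$. The statement on the support follows from \eqref{eq:energy}.
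\end{proof}

\begin{lem}\label{lem:gap}
The spectral radius of $R$ on $H_{\gamma'}(Y)/\bC$ is less than $1$. There is a fully supported $\tau$-invariant probability $\rho_\Phi$ such that $R^jf\to\rho_\Phi(f)$ uniformly, for each $f\in H_{\gamma'}(Y)$.
\end{lem}
\begin{proof}
For an invariant probability $\rho$ let $\rho'=q^{-1}\sum_{i<q}(\tau^i\pi')_*\hat\rho$. This measure is $\tau$-invariant, and $\rho(Rf)=\rho'(f)$. Suppose that the marginal of $\rho$ on the last $i\le\ell-2$ factors has full support, a condition which is empty for $i=0$. By Lemma~\ref{lem:lift}, the marginal of $\rho'$ on the last $i+1$ factors has full support. So the iterate $\rho^{(\ell-1)}$ always has full support.

Since $R$ is compact, it suffices for the first statement to show that $Rf=\kappa f+\mathrm{const}$, with $|\kappa|\ge1$, forces $f$ to be constant. Let $W\subset\bC$ be the compact set of all values $\rho(f)$. The correspondence $\rho(f)\mapsto\rho^{(\ell-1)}(f)$ is an affine map of $W$ into itself, with linear part $\kappa^{\ell-1}$. Either $W$ is a point or this map is an isometry, and in both cases the map is onto. Thus $\operatorname{Re}f$ and $\operatorname{Im}f$ have maximizing measures of full support.

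We use the Ma\~n\'e--Conze--Guivarc'h lemma (see \cite{Bo}): if $h$ is a real H\"older function on a full shift and $\beta=\max_\rho\rho(h)$, then $h\le\beta+\xi-\xi\circ\tau$ for some continuous $\xi$. A maximizing measure of full support forces equality everywhere. Hence $f=\mathrm{const}+\xi-\xi\circ\tau$, with $\xi$ continuous.

Now $J(\xi-\xi\circ\tau)=v-v\circ T$, where $v=\xi\circ\pi'$. For real $v$, adding $s(v-v\circ T)$ to $\Phi$ replaces $G_u$ by $e^{-sv}\cL_u(e^{sv})$. By \eqref{eq:Lambda}, it adds $\log\nu_y(e^{sv})-\log\nu_{\tau y}(e^{sv})$ to $\Lambda\Phi(y)$. Differentiating at $s=0$, and treating real and imaginary parts separately, we get
\[
R(\xi-\xi\circ\tau)=\xi_1-\xi_1\circ\tau,\qquad\xi_1(y)=q^{-1}\nu_y(\xi\circ\pi').
\]
So the coboundary of $\xi_1-\kappa\xi$ is a constant, necessarily zero, and $\xi_1-\kappa\xi$ is constant. But $\var_0\xi_1\le q^{-1}\var_0\xi$. Therefore $\xi$ and $f$ are constant.

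It follows that $R^jf$ converges to a constant, which is the limit of $\rho^{(j)}(f)$ for any $\rho$. So $\rho^{(j)}$ converges weakly to an invariant probability $\rho_\Phi$. Since $\rho_\Phi'=\rho_\Phi$, it has full support.
\end{proof}

\subsection{The Measures $\mu_\Phi$}
We define a probability $\mu_\Phi$ on $\Sigma$ in stages. The symbols $x_k$, $k<N$, are uniform. Suppose that $x_k$ has been chosen for $k<Nq^j$. These symbols determine the word $u$ formed by the letters of $(x,\dots,x)\in Y$ at the positions in $[q^j,q^{j+1})$. We choose the symbols in $[Nq^j,Nq^{j+1})$, read as a word $a$ over $\cC$, with law $\bG_u$.

\begin{lem}\label{lem:measure}
Uniformly in $x\in\Sigma$,
\begin{equation}\label{eq:gibbs}
\log\mu_\Phi[x|Nn]=n\big(A_n\Phi(x)-B_n\Lambda\Phi(x)\big)+O(\log n).
\end{equation}
For each continuous $\Psi$ on $Z$ we have $A_n\Psi\to\hat\rho_\Phi(\Psi)$, $\mu_\Phi$-almost surely.
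\end{lem}
\begin{proof}
Write $u=u^1u^2$, and let $a^1$ be a word of length $|u^1|$. Up to factors $e^{\pm c_0(\Phi)}$, the total weight of the words starting with $a^1$ is $e^{\Phi_{(u^1,a^1)}(z_*)}G_{u^2}(z_*)$, and $G_u(z_*)$ is $G_{u^1}(z_*)G_{u^2}(z_*)$. So the $\bG_u$-probability of the prefix $a^1$ is comparable to $e^{\Phi_{(u^1,a^1)}(z_*)}/G_{u^1}(z_*)$. By \eqref{eq:partition}, each stage, complete or not, contributes its share of the right side of \eqref{eq:gibbs} up to a bounded error. There are $O(\log n)$ stages, and \eqref{eq:gibbs} follows.

For another real H\"older $\Phi'$, the ratios $\mu_{\Phi'}[x|n]/\mu_\Phi[x|n]$ form a positive martingale under $\mu_\Phi$, so they are almost surely bounded. Hence
\begin{equation}\label{eq:likelihood}
\limsup_n\big(A_n(\Phi'-\Phi)-B_n(\Lambda\Phi'-\Lambda\Phi)\big)\le0\qquad\mu_\Phi\text{-a.s.}
\end{equation}
Take $\Phi'=\Phi+s\Psi$ with $\Psi\in H_\gamma$ real, divide by $|s|$, and let $s\to0$ through rationals of both signs. We obtain $A_n\Psi-B_nQ\Psi\to0$ almost surely.

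For $\Psi=Jf$ this reads $B_{qn}f-B_nRf\to0$, by \eqref{eq:J}. Iterating, $B_{q^jn}f-B_nR^jf\to0$ for every $j$. Replacing an index by the nearest multiple of $q^j$ changes $B_nf$ by $o(1)$. So Lemma~\ref{lem:gap} gives $B_nf\to\rho_\Phi(f)$, and therefore $A_n\Psi\to\rho_\Phi(Q\Psi)=\hat\rho_\Phi(\Psi)$. Continuous functions are handled by uniform approximation.
\end{proof}

If $(\psi,P)$ solves \eqref{eq:main} and $\Phi=F+J\psi$, then \eqref{eq:gibbs} becomes
\begin{equation}\label{eq:key}
\frac1n\log\mu_\Phi[x|Nn]=A_nF(x)-P+q\big(B_{qn}\psi(x)-B_n\psi(x)\big)+o(1).
\end{equation}

\subsection{Conclusion of the Proof}\label{sec:conclusion}
Let $(\psi,P)$ and $(\psi',P')$ be solutions for $F$ and $F'$, and let $\Phi,\Phi'$ be the corresponding potentials. The averages $B_n(\psi'-\psi)$ converge $\mu_\Phi$-almost surely, so \eqref{eq:likelihood} gives
\begin{equation}\label{eq:subgradient}
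P'-P\ge\hat\rho_\Phi(F'-F).
\end{equation}
This proves that $P$ is determined by $F$, and that it is convex and $1$-Lipschitz.

Let $F\in H_\theta$, and let $\psi$ be the solution from Section~\ref{sec:exist}. Choose $\gamma>\theta$ admissible for $F+J\psi$ and so close to $1$ that $\psi\in H_{\gamma'}$. Consider the map
\[
(G,\phi,c)\longmapsto\Lambda(F+G+J\phi)-q\phi-c\ \in H_{\gamma'}(Y),
\]
where $G\in H_\gamma(Z)$, $\phi\in H_{\gamma'}(Y)$ with $\phi(y_*)=0$, and $c$ is a scalar. By Proposition~\ref{prop:complex} it is analytic near $(0,\psi,P)$. Its derivative in $(\phi,c)$ is $(f,c)\mapsto q(R-1)f-c$, which is an isomorphism by Lemma~\ref{lem:gap}. The implicit function theorem gives a solution of \eqref{eq:main} for $F+G$ that is real analytic in small real $G$. Thus $P$ is real analytic, and by \eqref{eq:subgradient} its derivative at $F$ is $\hat\rho_\Phi$. \qed

\section{Proof of Theorems \ref{thm:spectrum} and \ref{thm:analytic}}\label{sec:spectrum}

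We use Billingsley's lemma \cite[Section 1.4]{BP} in the following form. Let $\mu$ be a probability on $\Sigma$, and let $\underline h(x)=\liminf_n-\frac1n\log\mu[x|n]$. If $\underline h\le h$ everywhere on $E$, then $\dim_HE\le h/\log m$. If $\mu(E)=1$ and $\underline h\ge h$ almost surely, then $\dim_HE\ge h/\log m$.

To reach functions that are only continuous, and the boundary of $\cD$, we need to combine a sequence of measures. The next lemma is proved in Appendix~\ref{app:paste}.

\begin{lem}\label{lem:paste}
Let $F:Z\to\bR^d$ be continuous, and let $\mu_i$ be fully supported probabilities on $\Sigma$. Assume that, $\mu_i$-almost surely, $A_nF\to\alpha_i$ and $-\frac1n\log\mu_i[x|n]\to h_i$. If $\alpha_i\to\alpha$ and $h_i\to h$, then $E(\alpha)$ carries a probability $\mu$ with $\underline h\ge h$ almost surely.
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{thm:spectrum}]
For the upper bound we follow the telescoping argument of \cite{KPS,PS,FSW}. Fix $t$ and $\epsilon>0$. Choose a H\"older $F'$ within $\epsilon$ of $\langle t,F\rangle$, solve \eqref{eq:main} for $F'$, and let $\mu$ be the associated measure. For every $x$ the sequence $B_n\psi(x)$ is bounded, so
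\begin{equation}\label{eq:limsup}
\limsup_n\big(B_{qn}\psi(x)-B_n\psi(x)\big)\ge0 .
\end{equation}
By \eqref{eq:key}, every $x\in E(\alpha)$ satisfies
\[
0\le N\underline h(x)\le p(t)-\langle t,\alpha\rangle+2\epsilon .
\]
Hence, if $E(\alpha)\neq\emptyset$, then $p^*(\alpha)\ge0$ and $\dim_HE(\alpha)\le p^*(\alpha)/(N\log m)$.

Conversely, suppose that $p^*(\alpha)>-\infty$. Let $0<\epsilon_i\to0$, choose H\"older functions $F_i$ with $\|F_i-F\|_\infty\le\epsilon_i$, and let $p_i(t)=P(\langle t,F_i\rangle)$. Then
\[
p_i(t)-\langle t,\alpha\rangle\ge p^*(\alpha)-\epsilon_i|t| .
\]
Let $t_i$ minimize $p_i(t)-\langle t,\alpha\rangle+\epsilon_i|t|^2$. Comparison with $t=0$ shows that $\epsilon_i|t_i|^2$ is bounded. So $\epsilon_i|t_i|\to0$, and
\[
\nabla p_i(t_i)=\alpha-2\epsilon_it_i\to\alpha .
\]
Let $\mu_i$ be the measure associated with $\langle t_i,F_i\rangle$. By Lemma~\ref{lem:measure} and Section~\ref{sec:conclusion}, $\mu_i$-almost surely $A_nF_i\to\nabla p_i(t_i)$, and $A_nF$ converges to a vector $\alpha_i$ within $\epsilon_i$ of this limit. By \eqref{eq:key} and monotonicity in $n$, the sequence $-\frac1n\log\mu_i[x|n]$ converges almost surely to the number $h_i\in[0,\log m]$ given by
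\[
Nh_i=p_i(t_i)-\langle t_i,\nabla p_i(t_i)\rangle=p_i(t_i)-\langle t_i,\alpha\rangle+2\epsilon_i|t_i|^2\ge p^*(\alpha)-\epsilon_i|t_i| .
\]
Apply Lemma~\ref{lem:paste} along a subsequence on which $h_i$ converges. It gives the required measure on $E(\alpha)$, and with it the lower bound.

We have shown that $\cD=\{p^*>-\infty\}=\{p^*\ge0\}$. This set is bounded. It is closed and convex because $p^*$ is upper semicontinuous and concave.
\end{proof}

To pass analyticity from $p$ to $p^*$, we must show that the Hessian of $p$ does not degenerate.

\begin{lem}\label{lem:hessian}
Let $F,G$ be real H\"older functions on $Z$, and let $\dot P,\ddot P$ be the first two derivatives of $s\mapsto P(F+sG)$ at $0$. Then either $\ddot P>0$, or every convergent sequence $A_nG(x)$ has limit $\dot P$.
\end{lem}
\begin{proof}
Let $\psi_s$ be the analytic family of solutions from Section~\ref{sec:conclusion}, with $\gamma$ so close to $1$ that $G\in H_\gamma$. Put $\Phi=F+J\psi_0$ and $\Psi=G+J\dot\psi$. Differentiating \eqref{eq:main} gives
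\[
Q\Psi=q\dot\psi+\dot P,\qquad D^2\Lambda(\Phi)[\Psi,\Psi]+qR\ddot\psi=q\ddot\psi+\ddot P .
\]
Integrating the second identity against $\rho_\Phi$ shows that $\ddot P=g''(0)$, where $g$ is given by \eqref{eq:gn} with $\rho=\rho_\Phi$. We distinguish two cases, according to whether the differences $\Psi_{(u,a)}(z)-\Psi_{(u,a')}(z)$ are bounded over all $u,a,a',z$.

Suppose they are bounded. Then the integral of $\Psi$ against a $T$-invariant probability depends only on the projection $\rho$ of that probability. By Lemma~\ref{lem:lift} it equals $\rho(Q\Psi)$. So $\Psi-(Q\Psi)\circ\pi$ has zero integral for all invariant measures, and its Birkhoff averages tend to $0$ uniformly. In particular, for every $x$,
\[
A_nG(x)+q\big(B_{qn}\dot\psi(x)-B_n\dot\psi(x)\big)\to\dot P .
\]
If $A_nG(x)$ converges, so does the difference in parentheses. Its limit is $0$, by \eqref{eq:limsup} applied to $\pm\dot\psi$.

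Suppose now that the differences are unbounded. Let $|s|\le1$, and form $\bG$ and $\cP$ with the potential $\Phi+s\Psi$. Then $ng_n''(s)$ is the $\rho_\Phi$-average of the variance of $\Psi_{(y|n,a)}(z_*)$ under $a\sim\bG_{y|n}$. Given the letters of $a$ at positions $\ge k$, the conditional expectation of the first $k$ terms of this Birkhoff sum is $\phi_k(T^k((y|n,a)z_*))$, where
\[
\phi_k=\sum_{j<k}\cP_{y|j,\;y_j\dots y_{k-1}}\Psi .
\]
By Proposition~\ref{prop:memory}, $\var_0\phi_k\le C_1$ uniformly in $k,y$ and $s$. Since $c_0(\Psi)<\infty$, there are words $u,e,e'$ of a common length $w$ such that
\[
|\Psi_{(u,e)}(z)-\Psi_{(u,e')}(z)|\ge C_1+1\qquad\text{for all }z .
\]
Let $w$ divide $n$, and reveal $a$ from right to left in blocks of length $w$. The variance is the sum of the expected conditional variances of the resulting martingale. Consider a block on which $y$ reads $u$. The choices $e$ and $e'$ lead to values of the martingale that differ by at least $1$, and by \eqref{eq:energy} both have conditional probability bounded below. So each such block contributes at least a fixed $c>0$, and $g_n''(s)\ge c\,\rho_\Phi[u]/w>0$ for $|s|\le1$. This lower bound on convexity passes to the limit $g$.
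\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:analytic}]
The function $p$ is analytic by Theorem~\ref{thm:equation}. Fix $\alpha_0\in\cD$, and let $V$ be the linear span of $\cD-\alpha_0$. Since $\nabla p(t)\in\cD$ for all $t$, the function $\tilde p(t)=p(t)-\langle t,\alpha_0\rangle$ is constant in the directions orthogonal to $V$.

For $v\in V\setminus\{0\}$, the averages of $\langle v,F\rangle$ have at least two different limits. By Lemma~\ref{lem:hessian}, the Hessian of $\tilde p|_V$ is positive definite everywhere. By Legendre duality \cite[Theorem 26.5]{Ro}, the gradient of $\tilde p|_V$ is a bijection from $V$ onto the relative interior of $\cD-\alpha_0$. Its inverse is analytic by the inverse function theorem. The Hessian of $p^*$ is minus the inverse of that of $\tilde p|_V$, and Theorem~\ref{thm:spectrum} concludes the proof.
\end{proof}

\section{Cones}\label{sec:cones}

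We now prove Propositions~\ref{prop:memory}--\ref{prop:complex}. In this section $c_r$ stands for $c_r(\Phi)$.

\subsection{Loss of Memory}
We need a rate of loss of memory whose constants depend only on $c_0$. The argument is a block version of the coupling in \cite{BFG}.

Write $\cP_{u,v}f(z)=\sum_a\varpi(a|z)f((v,a)z)$, where
\[
\varpi(a|z)=\frac1{G_{uv}(z)}\sum_{a'\in\cC^{|u|}}e^{\Phi_{(u,a')(v,a)}(z)} .
\]
If $z\equiv_jz'$, then $\varpi(a|z)\ge e^{-2c_j}\varpi(a|z')$. Separating the common part of these two probabilities gives
\begin{equation}\label{eq:couple}
\var_j(\cP_{u,v}f)\le e^{-2c_j}\var_{j+|v|}f+(1-e^{-2c_j})\var_0f .
\end{equation}

\begin{lem}\label{lem:memory}
For each $D>0$ there are $\eta,\delta\in(0,1)$ and $K_0$ with the following property. If $c_0\le D$ and $\sum_{i\ge1}e^{\eta i}c_{iL}\le\delta$, then for all $u,v,f$,
\[
\var_0(\cP_{u,v}f)\le K_0e^{-\eta|v|/L}\sup_{i\ge0}e^{\eta i}\var_{iL}f .
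\]
\end{lem}
\begin{proof}
Let $\beta=e^{-2D}$, and choose $\eta,\delta$ with $e^\eta(1-\beta+2\delta)\le1-\beta/2$. We may assume that the supremum equals $1$. Let $f_k=\cP_{u,v|kL}f$ and $V_k=\var_0f_k$. By \eqref{eq:couple},
\[
V_k\le(1-\beta)V_{k-1}+\var_Lf_{k-1},\qquad\var_{iL}f_k\le\var_{(i+1)L}f_{k-1}+2c_{iL}V_{k-1}.
\]
Iterating the second inequality and inserting it in the first, we get
\[
V_k\le(1-\beta)V_{k-1}+2\sum_{i=1}^{k-1}c_{iL}V_{k-1-i}+e^{-\eta k}.
\]
So $U_k=e^{\eta k}V_k$ satisfies $U_0\le1$ and $U_k\le(1-\beta/2)\max_{j<k}U_j+1$. Hence $U_k\le2/\beta$. The last incomplete block of $v$ does not increase $\var_0$, so $K_0=2e/\beta$ works.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:memory}]
On the given set, $c_r\le C\theta^r$. For every large $L$ the hypothesis of Lemma~\ref{lem:memory} holds and $\gamma=e^{-\eta/L}>\theta$. Thus $\var_0(\cP_{u,v}f)\le K_0\gamma^{|v|}|f|_\gamma$. Applying \eqref{eq:couple} one letter at a time, with $n=|v|$, we find
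\[
\var_j(\cP_{u,v}f)\le\var_{j+n}f+2K_0|f|_\gamma\sum_{i<n}c_{j+i}\gamma^{n-1-i}\le C\gamma^{j+n}|f|_\gamma .\qedhere
\]
\end{proof}

\subsection{Real Cones}
The Hilbert distance in the cone of positive functions is $\Theta(f,g)=\var_0\log(f/g)$. Consider the diameters
\[
\Delta_r=\sup\{\Theta(G_{uv},G_{u'v}):\ u,u'\text{ arbitrary},\ |v|=r\}.
\]
Cones were used by Piraino \cite{Pi} to prove the regularity of projections of Gibbs measures, which is closely related to that of $\Lambda\Phi$. For the fixed point argument we need the sharp constant in (b). We obtain it by exchanging two independent copies where they agree, as in van den Berg's disagreement percolation \cite{vdB}.

\begin{proof}[\bf Proof of Proposition \ref{prop:real}]
Let $y|r=v$. By \eqref{eq:tele}, $(\Lambda\Phi)_u(y)-(\Lambda\Phi)_{u'}(y)$ is a limit of values of
\[
\log\frac{G_{uvv'}}{G_{u'vv'}}=\log\cP_{u'v,v'}\Big(\frac{G_{uv}}{G_{u'v}}\Big),
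\]
where $vv'$ runs over the prefixes of $y$. It therefore lies between the extremes of $\log(G_{uv}/G_{u'v})$, and these depend on $y$ only through $v$. Hence $c_r(\Lambda\Phi)\le\Delta_r$, and it is enough to bound $\Delta_r$.

(a) Comparing $G_u(z)G_{u'}(z')$ with $G_u(z')G_{u'}(z)$ term by term gives
\begin{equation}\label{eq:ratio}
\var_j\log(G_u/G_{u'})\le c_j .
\end{equation}
The case $j=0$ is (a).

(b) Expand $W=G_{uv}(z)G_{u'v}(z')$ as a sum over two words over $\cC$. After division by $W$, the terms define two independent random words. Mark $\lfloor r/w\rfloor$ disjoint windows of length $w$ among the $r$ positions of $v$. Call a term \emph{good} if the two words agree on at least one window.

Fix a window, and condition on all letters of both words outside it. Let $I_e$ be the word over $\cB\times\cC$ in the window when its $\cC$-component is $e$. The two conditional laws of $e$ are proportional to
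\[
\exp\big(\Phi_U(I_e\zeta)+\Phi_{I_e}(\zeta)\big)\quad\text{and}\quad\exp\big(\Phi_{U'}(I_e\zeta')+\Phi_{I_e}(\zeta')\big),
\]
where $U,U'$ lie to the left of the window and $\zeta,\zeta'$ to its right. The difference of the exponents oscillates in $e$ by at most $4D$. So the second law is at least $e^{-4D}$ times the first. By the Cauchy--Schwarz inequality, the words agree on the window with conditional probability at least $e^{-4D}|\cC|^{-w}$. Thus the good terms have total weight at least $e^{-\ve(r,w)}W$, where
\[
\ve(r,w)=-\log\Big(1-\big(1-e^{-4D}|\cC|^{-w}\big)^{\lfloor r/w\rfloor}\Big).
\]

Given a good term, cut its two configurations just before the first window of agreement. They take the form $U\zeta$ and $U'\zeta'$, where now $\zeta\equiv_w\zeta'$. The configurations $U\zeta'$ and $U'\zeta$ define a term of $W'=G_{uv}(z')G_{u'v}(z)$. This correspondence is injective, because it preserves the first window of agreement. The terms of the Birkhoff sums that start inside $\zeta$ or $\zeta'$ are merely exchanged. So the logarithm of the weight decreases by
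\[
\Phi_U(\zeta)+\Phi_{U'}(\zeta')-\Phi_U(\zeta')-\Phi_{U'}(\zeta)\le c_w .
\]
Hence $e^{-\ve(r,w)}W\le e^{c_w}W'$, which is (b).

(c) Take $\eta,\delta$ from Lemma~\ref{lem:memory}. Let $f$ be the multiple of $G_u/G_{u'}$ with minimum $1$. By \eqref{eq:ratio}, $\var_jf\le e^Dc_j$, so $\sup_ie^{\eta i}\var_{iL}f\le e^D(D+1)$. Since $\cP_{u',v}f\ge1$,
\[
\Theta(G_{uv},G_{u'v})\le\var_0(\cP_{u',v}f)\le K_0e^D(D+1)e^{-\eta r/L}.\qedhere
\]
\end{proof}

\subsection{Complex Cones}
The next proof establishes the analogue, for our operators, of condition (O-3) of \cite{DL}. As there, a complex cone is preserved by all the perturbed operators. We use an elementary cone adapted to the sequence, since we need a rate close to $\gamma$.

\begin{proof}[\bf Proof of Proposition \ref{prop:complex}]
Fix $y\in Y$; no constant below depends on it. For $k\geq0$ let $\cP_k=\cP_{y_1\dots y_k,\,y_{k+1}}$, and define
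\[
\fm_k(f)=\lim_{n\to\infty}\cP_{k+n-1}\cdots\cP_kf,\qquad[f]_k=\sup_{n\ge0}\gamma^{-n}|\cP_{k+n-1}\cdots\cP_kf|_\gamma .
\]
By Proposition~\ref{prop:memory}, $\fm_k(f)$ is a constant and
\[
\|f-\fm_k(f)\|_\infty\le|f|_\gamma\le[f]_k\le C|f|_\gamma,\qquad[\cP_kf]_{k+1}\le\gamma[f]_k,\qquad\fm_{k+1}\cP_k=\fm_k .
\]
The norms $|\fm_k(f)|+[f]_k$ are uniformly equivalent to $\|f\|_\gamma$. Let $\tilde\cL_u$ be the operators for $\Phi+\Psi$, and let $\tilde\cP_kf=\cP_k(e^\Psi f)$. Then
\[
\tilde\cL_{y_1\dots y_n}f=G_{y_1\dots y_n}\,\tilde\cP_{n-1}\cdots\tilde\cP_0f .
\]
Fix $\gamma_1\in(\gamma,\gamma')$, and take $\epsilon\in(0,1/4)$ with $(\gamma+4\epsilon)/(1-2\epsilon)\le\gamma_1$. If $\Psi$ lies in a small enough ball of $H_\gamma(Z)$, then $\tilde\cP_k-\cP_k$ has norm at most $\epsilon$ in the above norms.

Consider the complex cones
\[
\cK_k=\{f\ne0:\ [f]_k\le\tfrac12|\fm_k(f)|\}.
\]
If $e\in\cK_k$ and $\fm_k(e)=1$, then
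\[
|\fm_{k+1}(\tilde\cP_ke)-1|\le2\epsilon,\qquad[\tilde\cP_ke]_{k+1}\le\gamma/2+2\epsilon\le(1-2\epsilon)/2 .
\]
Thus $\tilde\cP_k\cK_k\subset\cK_{k+1}$. Define $e_0=1$, $a_k=\fm_{k+1}(\tilde\cP_ke_k)$ and $e_{k+1}=\tilde\cP_ke_k/a_k$. Then $e_k\in\cK_k$, and $|e_k|\ge1/2$ everywhere.

For any $f\in H_\gamma(Z)$ write
\[
\tilde\cP_{n-1}\cdots\tilde\cP_0f=a_0\cdots a_{n-1}(\beta_ne_n+w_n),\qquad\fm_n(w_n)=0 .
\]
The number $s_n=\fm_{n+1}(\tilde\cP_nw_n)$ satisfies $|s_n|\le\epsilon[w_n]_n$, and
\[
\beta_{n+1}=\beta_n+s_n/a_n,\qquad w_{n+1}=(\tilde\cP_nw_n-s_ne_{n+1})/a_n .
\]
Hence $[w_{n+1}]_{n+1}\le\gamma_1[w_n]_n$, and $\beta_n$ converges at the rate $\gamma_1^n$. Therefore
\[
\frac{\tilde\cL_{y_1\dots y_n}f}{\tilde\cL_{y_1\dots y_n}1}=\beta_n+\frac{w_n}{e_n}=\lim_k\beta_k+O(\gamma_1^n\|f\|_\gamma),
\]
and the denominator never vanishes.

Let $\lambda_n^\Psi(y)$ be this ratio at $z_*$, for $f=\tilde\cL_{y_0}1$. It is holomorphic in $\Psi$ and depends only on $y_0,\dots,y_n$. So $\|\lambda^\Psi_{n+1}-\lambda^\Psi_n\|_{\gamma'}\le C(\gamma_1/\gamma')^n$, and the limit $\lambda^\Psi$ is holomorphic with values in $H_{\gamma'}(Y)$. For real $\Psi$ it equals $e^{\Lambda(\Phi+\Psi)}$. On a smaller ball, $\Lambda\Phi+\log(\lambda^\Psi/\lambda^0)$ is the required extension.
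\end{proof}

\section{Application: Nonlinear Expanding Maps}\label{sec:maps}

Let $I_a\subset[0,1]$, $a\in\cA$, be closed intervals with disjoint interiors. Suppose that $f$ maps each $I_a$ onto $[0,1]$ by a $C^{1+\epsilon}$ diffeomorphism with $|f'|>1$. Let $\Pi:\Sigma\to[0,1]$ be the coding of the repeller, and let $\chi(x)=\log|f'(\Pi x)|$, computed on the branch $x_0$. The function $\chi$ is positive and H\"older. By bounded distortion, the interval $I_{x|n}$ coded by $x|n$ has length comparable to $\exp(-\sum_{k<n}\chi(\sigma^kx))$. Define $\tilde\chi$ on $Z=Y\times X$ by
\[
\tilde\chi(y,x)=\sum_{k<N}\chi(\sigma^kx).
\]

If $\varphi$ is continuous on $[0,1]^\ell$ and $F=\varphi\circ(\Pi\times\dots\times\Pi)$, then $\Pi(E(\alpha))$ is, up to a countable set, a level set of $\frac1n\sum_{k<n}\varphi(f^k\xi,f^{qk}\xi,\dots,f^{Nk}\xi)$. The next theorem extends the results of \cite{LR,FLW} to nonlinear maps and continuous observables.

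\begin{thm}\label{thm:maps}
Let $F:Z\to\bR^d$ be continuous and let $\alpha\in\cD$. Then $\dim_H\Pi(E(\alpha))$ is the unique zero of
\[
b(s)=\inf_{t\in\bR^d}\big(P(\langle t,F\rangle-s\tilde\chi)-\langle t,\alpha\rangle\big).
\]
\end{thm}
\begin{proof}
Let $H(\alpha',\beta)$ be the function $p^*$ of the observable $(F,\tilde\chi)$. By Theorem~\ref{thm:spectrum}, it is concave, upper semicontinuous and nonnegative on a compact convex domain. On this domain $\beta\ge N\min\chi>0$. Convex duality and the minimax theorem give
\[
b(s)=\max_\beta\,(H(\alpha,\beta)-s\beta).
\]
Since $b(0)=p^*(\alpha)$ is finite, the maximum is over a nonempty set. So $b$ has a unique zero $s_*=\max_\beta H(\alpha,\beta)/\beta$.

Apply Theorem~\ref{thm:spectrum} to $(F,\tilde\chi)$ at a maximizing $\beta$. It gives a probability $\mu$ on $E(\alpha)$ such that, almost surely, $\underline h\ge H(\alpha,\beta)/N$ and $-\frac1n\log|I_{x|n}|\to\beta/N$. Hence, for each $s<s_*$, almost every $x$ satisfies $\mu[x|n]\le|I_{x|n}|^s$ for large $n$. The part of the repeller in an interval of length $r$ is covered by a bounded number of coded intervals of length comparable to $r$. So the mass distribution principle gives $\dim_H\Pi(E(\alpha))\ge s_*$.

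Now let $s>s_*$. Choose $t$ and a H\"older $F'$ such that
\[
P(F'-s\tilde\chi)-\langle t,\alpha\rangle+\|F'-\langle t,F\rangle\|_\infty<0,
\]
and let $\mu$ be the measure associated with $F'-s\tilde\chi$. By \eqref{eq:key} and \eqref{eq:limsup}, every $x\in E(\alpha)$ satisfies $|I_{x|Nn}|^s\le\mu[x|Nn]$ for infinitely many $n$. So $E(\alpha)$ has covers by arbitrarily long disjoint cylinders with this property. The $s$-dimensional Hausdorff measure of $\Pi(E(\alpha))$ is therefore at most $1$.
\end{proof}

\appendix
\section{Combining Measures}\label{app:paste}

One cannot switch from $\mu_i$ to $\mu_{i+1}$ at a single time $n$, since this would disturb a positive proportion of the terms of $A_nF$. We switch gradually instead.

\begin{proof}[\bf Proof of Lemma \ref{lem:paste}]
Let $x^{(i)}$, $i\ge1$, be independent with laws $\mu_i$. Choose integers $j_i$ with $j_{i+1}\ge j_i+i+\ell$, so large that with probability at least $1-2^{-i}$,
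\begin{equation}\label{eq:egorov}
|A_nF(x^{(i)})-\alpha_i|+\Big|\frac1n\log\mu_i[x^{(i)}|n]+h_i\Big|\le\frac1i\qquad\text{for all }n\ge q^{j_i}.
\end{equation}
Almost surely, \eqref{eq:egorov} holds for all large $i$.

Call $[q^j,q^{j+1})$ the level $j$. We assign a type $i(k)$ to each site $k$ as follows.
\begin{itemize}
\item Sites $k<q^{j_2}$ have type $1$.
\item Let $i\ge2$ and $j=j_i+s$ with $0\le s<i$. A site $k$ of level $j$ has type $i$ if $k<q^j(1+(q-1)s/i)$, and type $i-1$ otherwise.
\item For $i\geq2$ and $j_i+i\le j<j_{i+1}$, all sites of level $j$ have type $i$.
\end{itemize}
Let $x_k=x_k^{(i(k))}$, and let $\mu$ be the law of $x$.

Multiplication by $q$ preserves the relative position of a site within its level. The threshold between two types moves by the fraction $1/i$ per level. So, for each $w$, the type is constant on $\bigcup_{j<\ell}[q^jk,q^jk+w)$ for all $k$ outside a set of density zero. By the uniform continuity of $F$,
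\[
nA_nF(x)=\sum_{k<n}F\big(T^k(x^{(i(k))},\dots,x^{(i(k))})\big)+o(n).
\]
Each level consists of at most two intervals of constant type. On such an interval $[a,b)$, of large type $i$, the sum differs from $(b-a)\alpha_i$ by at most $2b/i$, by \eqref{eq:egorov}. The levels grow geometrically and $i(k)\to\infty$, so these errors add up to $o(n)$. Thus $A_nF(x)\to\alpha$ almost surely.

Next, let $\theta_k=\mu_i[x^{(i)}|k+1]/\mu_i[x^{(i)}|k]$, where $i=i(k)$. The same argument shows that $-\sum_{k<n}\log\theta_k=nh+o(n)$ almost surely. We claim that
\[
M_n=\mu[x|n]\Big/\prod_{k<n}\theta_k
\]
has expectation $1$. By independence, it is enough to check this for the factor of each type $i$. Let $S$ be the set of sites $k<n$ of type $i$. The expectation of that factor is
\[
\sum_{\xi\in\cA^n}\mu_i(\xi_k,\ k\in S)\prod_{k<n,\ k\notin S}\mu_i(\xi_k\mid\xi_0,\dots,\xi_{k-1}).
\]
Summing first over the symbols outside $S$, from right to left, and then over those in $S$, we get $1$.

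By Markov's inequality and the Borel--Cantelli lemma, almost surely $M_n\le n^2$ for large $n$. Hence $-\log\mu[x|n]\ge nh-o(n)$, as required.
\end{proof}

\end{document}
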